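\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}{\operatorname{\mathsf{Haus}}}
\newcommand{\dist}{\operatorname{dist}}

\title{Nonparametric estimation of intersecting manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider point clouds whose hidden structure is a union of manifolds of several dimensions that may cross and touch. We find the minimax rate, in Hausdorff distance, for recovering the $d$-dimensional part of the union under Gaussian noise of level $\sigma$. The rate depends on the intersections only through the number $K$ of sheets that can be nearly tangent at one place. With polynomially many observations, the best accuracy is $\sigma^{2K/(2K-1)}$ up to a logarithm, however smooth the sheets are. Under mild conditions on the smoothness, the bounds match up to constants for all sample sizes and all $0\le\sigma\le1$. For networks of filaments, we show that corners and junctions do not change the rate.
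\end{abstract}

\noindent\emph{Key words:} stratified spaces, ridges, manifold learning, deconvolution, minimax rates.

\section{Introduction}

The low dimensional structure in a point cloud is seldom a single manifold. Galaxies, for example, gather in clusters, filaments and walls. The filaments meet one another and run inside the walls, and everything sits in a background of clutter.

Genovese, Perone-Pacifico, Verdinelli and Wasserman (2014) showed that a single hidden manifold, blurred by Gaussian noise of level $\sigma$, lies within $O(\sigma^2\log(1/\sigma))$ of a ridge of the density, and that this ridge can be estimated at a polynomial rate. Their theory needs positive reach, so it does not cover their own example of a cosmic web. They left open what happens at corners and intersections, and how to split a point cloud into structures of different dimensions. This paper determines how accurately these things can be done.

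We observe a sample from $W\star\Phi_\sigma$, where $\Phi_\sigma=N(0,\sigma^2I_D)$ and $W=W_0+\cdots+W_D$. The \emph{layer} $W_k$ lives on $k$-dimensional manifolds of smoothness $\beta\ge2$, and $W_D$ is clutter. The densities are bounded but need not be smooth. The target is the support $S$ of $W_d$. Its sheets may intersect, and up to $K$ of them may be nearly tangent at one place. Thus $K=1$ means that sheets cross at an angle, while taking $K$ to be the total number of sheets puts no restriction on the intersections. Informally, our results are as follows.

\begin{itemize}
\item \emph{Small noise} (Theorem~\ref{thm:main}). The minimax risk is of order
\[
\Big(\frac{\log n}{n}\Big)^{\beta/d}+\Big(\frac{\sigma^{4K-2}\log n}{n}\Big)^{\beta/((4K-2)\beta+d)}
\]
until this quantity falls to about $\sigma^{2K/(2K-1)}$. For $K\ge2$ the upper bound needs a condition on $d$, which holds whenever $d\le2\beta$.
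\item \emph{A barrier} (Corollary~\ref{cor:barrier}). If $n$ is a large power of $1/\sigma$, the minimax risk is of order
\[
\big(\sigma^2/\log(1/\sigma)\big)^{K/(2K-1)}.
\]
For fixed $\sigma$ it is of order $(\log\log n/\log n)^{2K/(2K-1)}$. Neither rate involves $\beta$, $d$ or $D$.
\item \emph{Corners} (Theorem~\ref{thm:network}). For networks of filaments with corners and junctions, the rate is the one for $K=1$.
\end{itemize}

So the accuracy $\sigma^2$ of the ridge can be kept at crossings, corners and junctions. Once a filament may lie in a wall, this accuracy is also essentially the best that polynomial sample sizes allow. At tangencies it is lost. If two filaments may touch, then no method with polynomially many observations does much better than $\sigma^{4/3}$.

The exponent has a simple explanation. A slice across $K$ nearby sheets is a measure with $K$ atoms. We can move the atoms by $\eps$ and keep the first $2K-2$ moments fixed. At resolution $\rho$, the change then has size $(\eps/\rho)^{2K-1}$. A layer with one more dimension puts mass of order $\rho$ in the same part of the slice, so it can hide the change when $\eps^{2K-1}\le\rho^{2K}$. Most of our work goes into showing that nothing worse can happen, however the sheets are arranged.

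\medskip
\emph{Related work.} Without noise, the rate $(\log n/n)^{\beta/d}$ for one manifold goes back to Genovese et al.\ (2012), Kim and Zhou (2015) and Aamari and Levrard (2019). The closest work to ours is Aamari and Berenfeld (2024). They treat noiseless mixtures of immersed $C^2$ manifolds with arbitrary intersections, and they estimate each layer at its own rate. Clustering of intersecting manifolds is studied by Arias-Castro, Lerman and Zhang (2017) and Chen and Li (2026). Martinez, Tang and Lin (2026) use generative models for stratified data. Metric graphs are reconstructed from data with bounded errors by Aanjaneya et al.\ (2012) and Lecci, Rinaldo and Wasserman (2014).

For one manifold in Gaussian noise, Genovese et al.\ (2012) gave logarithmic upper and lower bounds. Later work includes Yao and Xia (2019), Fefferman et al.\ (2023) and Li and Yao (2026). The preprint arXiv:2612.35270 obtains the minimax rate in a critical range of noise levels from ridges of the log-density. Capitao-Miniconi, Gassiat and Leh\'ericy (2023) estimate general compact supports at rate $1/\log n$, up to iterated logarithms, even when the noise is unknown. We know of no earlier minimax rate for the layers of an intersecting structure under Gaussian noise.

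Several of our tools are borrowed. The exponent $4K-2$ for finite mixtures is due to Heinrich and Kahn (2018), and its analogue in super-resolution appears in Batenkov, Goldman and Yomdin (2021). From Wu and Yang (2020) we take the use of polynomials that vanish on the atoms, and of moments to bound $\chi^2$ distances. Unbiased estimation of analytic functions under Gaussian error goes back to Stefanski (1989), and Delaigle, Fan and Carroll (2009) apply the same principle to local polynomials. For the median of means, see Lugosi and Mendelson (2019).

The letters $c$ and $C$ stand for positive constants that depend only on the parameters of the model, and never on $n$ or $\sigma$. They may change from line to line, and any further dependence is shown by a subscript.

\section{Model and layers}\label{sec:model}

Fix integers $1\le d<D$, $1\le K\le J$ and $1\le\gamma\le D-d$, and a real number $\beta\ge1+\gamma$. We observe
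\[
X_i=Z_i+\sigma\xi_i,\qquad Z_i\sim W,\quad \xi_i\sim N(0,I_D),\qquad i=1,\dots,n,
\]
where all the $Z_i$ and $\xi_i$ are independent, $0\le\sigma\le1$ is known, and $W$ is a probability measure on the closed unit ball $\BB\subset\R^D$. We write $W(f)=\int f\,dW$.

\subsection{Definition of layers}

Let $\|g\|_\beta$ be the usual H\"older norm. It bounds the derivatives of orders $0,\dots,\lceil\beta\rceil-1$ and the H\"older constant, with exponent $\beta-\lceil\beta\rceil+1$, of the highest ones. Taylor polynomials always have degree $\lceil\beta\rceil-1$ unless we say otherwise.

A \emph{$k$-sheet} is a set $\Gamma=\{x+g(x):x\in T\}$, where $T$ is a $k$-dimensional subspace and $g:T\to T^\perp$ has $\|g\|_\beta\le L$. A $0$-sheet is a point, and the only $D$-sheet is $\R^D$. For subspaces, $\|T-T'\|$ is the operator norm of the difference of the orthogonal projectors.

We suppose that $W=W_0+\cdots+W_D$ with $W_d\ne0$. The support of $W_d$ is denoted by $S$.

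\subsection{Assumptions}

Fix $L,b\ge1$ and $a,\tau,\vartheta\in(0,1)$. The following conditions are required in every open ball $B$ of radius $\tau$.

\medskip
\emph{Assumption} (A1) \emph{layers.} The restriction of $W_k$ to $B$ is a sum of at most $J$ measures. The $i$th has density $0\le w_i\le b$ with respect to $k$-dimensional volume on $\Gamma_i\cap B$, where $\Gamma_i$ is a $k$-sheet. Also, $W_k=0$ for $d<k<d+\gamma$.

\emph{Assumption} (A2) \emph{density.} For $k=d$, we have $w_i\ge a$ on $\Gamma_i\cap B$.

\emph{Assumption} (A3) \emph{tangency.} Take any $K+1$ of the $d$-sheets and any points $z_i\in\Gamma_i\cap B$ on them. Then two of the tangent spaces $T_{z_i}\Gamma_i$ are at distance at least $\vartheta$.
\medskip

Let $\cW$ be the set of all such $W$. The main case is $\gamma=1$, in which layers of all dimensions are allowed. Larger values of $\gamma$ describe a gap in the dimensions. Condition (A3) is empty when $K=J$. No condition is placed on how different layers meet. Any finite mixture of compact immersed $C^\beta$ manifolds without boundary in $\BB$, with densities bounded above and below, satisfies the assumptions for suitable constants. We take $L,b$ large enough and $a,\tau$ small enough that $\cW$ contains the examples in Section~\ref{sec:lower}.

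To allow corners and edges, we also use a weaker form of (A2).

\medskip
\emph{Assumption} (A2$'$) \emph{pieces.} For $k=d$ there are closed sets $E_i\subset\Gamma_i$, called \emph{pieces}, with $w_i\ge a$ on $E_i\cap B$ and $w_i=0$ off $E_i$. For every $z\in E_i$ and $0<t\le\tau$, the set $E_i\cap B(z,t)$ contains $\Gamma_i\cap B(z',at)$ for some $z'\in\Gamma_i$.
\medskip

Under (A2) we take $E_i=\Gamma_i$. In either case $S\cap B=\bigcup_iE_i\cap B$.

\subsection{The rate}

Let $\cR_n=\inf_{\hat S}\sup_{W\in\cW}\E\Haus(\hat S,S)$, where $\Haus$ is the Hausdorff distance. Define
\[
\alpha=1+\frac{\gamma}{2K-1},\qquad \Psi(t)=\frac1t\log\Big(1+\frac{\sigma^2}{t}\Big),
\]
\begin{equation}\label{eq:N}
N(\eps)=\eps^{-d/\beta}\Big(1+\frac\sigma\eps\Big)^{4K-2}\log\Big(\frac e\eps\Big)\exp\big\{\Psi(\eps^{1/\alpha})\big\}.
\end{equation}
The function $N$ is decreasing on $(0,1]$. Let $\eps_n$ solve $N(\eps_n)=n$, and put $\eps_n=1$ if $N(1)>n$.

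\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0\le\sigma\le1$.
\begin{enumerate}
\item We have $\cR_n\ge c\,\eps_n$.
\item We have $\cR_n\le C\eps_n$ under the following two conditions:

{\rm(C1)} $(K-1)d\le(2K-1)\beta$;

{\rm(C2)} either $\alpha<\beta$, or the model is restricted to $W_k=0$ for all $k<d$.
\item There is a constant $A_1$ such that $\cR_n\le C\eps_n$ whenever $\sigma\ge n^{-1/A_1}$, with or without {\rm(C1)} and {\rm(C2)}.
\end{enumerate}
\end{theorem}

Condition (C1) holds if $K=1$ or $d\le2\beta$, and so always when $d\le4$. The inequality $\alpha<\beta$ fails only if $K=1$ and $\beta=1+\gamma$. Applying the theorem for each $d$ splits the hidden structure by dimension.

To make the rate explicit, let $n\ge3$ and $A_0=2\gamma+\alpha d/\beta$, and fix $A>A_0$. Then
\begin{equation}\label{eq:regimes}
\eps_n\asymp
\begin{cases}
(\log n/n)^{\beta/d}, & \sigma\le(\log n/n)^{\beta/d},\\[2pt]
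(\sigma^{4K-2}\log n/n)^{\beta/((4K-2)\beta+d)}, & (\log n/n)^{\beta/d}\le\sigma\le(\log n/n)^{1/A_0},\\[2pt]
(\sigma/\sqrt{\log n})^{\alpha}, & n^{-1/A}\le\sigma\le(\log n)^{-1/2},\\[2pt]
\{\log(1+\sigma^2\log n)/\log n\}^{\alpha}, & (\log n)^{-1/2}\le\sigma\le1.
\end{cases}
\end{equation}
Indeed, in the first two ranges the exponential in (\ref{eq:N}) is bounded at the stated values. In the last two, the other factors are $O(n^{1-c})$, so the equation reduces to $\Psi(\eps^{1/\alpha})\asymp\log n$. Parts 1 and 3 of the theorem now give the following.

\begin{corollary}\label{cor:barrier}
Let $\gamma=1$. If $n=\lceil\sigma^{-A}\rceil$ for a large fixed $A$ and $\sigma\to0$, then
\[
\cR_n\asymp\Big(\frac{\sigma^2}{\log(1/\sigma)}\Big)^{K/(2K-1)}.
\]
If $\sigma>0$ is fixed and $n\to\infty$, then $\cR_n\asymp(\log\log n/\log n)^{2K/(2K-1)}$.
\end{corollary}

\section{Technical background}

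This section collects the standard facts that we use.

\subsection{Sheets and polynomials}

Since $\beta\ge2$, the tangent spaces of a sheet $\Gamma$ are Lipschitz functions of the point, and
\begin{equation}\label{eq:flat}
\dist(z'-z,T_z\Gamma)\le C|z'-z|^2,\qquad z,z'\in\Gamma .
\end{equation}
The inverse function theorem and a smooth cutoff give a constant $\tau_0\le\tau/2$ with the following property. Let $\Gamma$ be a $d$-sheet, and suppose that $z\in\Gamma$, $|z-z_0|\le\tau_0$ and $\|T-T_z\Gamma\|\le1/2$. Then $\Gamma$ agrees in $B(z_0,\tau_0)$ with the graph of a function $g:T\to T^\perp$ that has $\|g\|_\beta\le C$.

Next, let $P_1,\dots,P_m$ be nonzero polynomials on $\R^d$, with their number and degrees bounded. Let $U\subset\{|x|\le H\}$ be a ball of radius $cH$. Then some $x_1\in U$ satisfies
\begin{equation}\label{eq:poly}
|P_i(x_1)|\ge c'\sup_{|x|\le H}|P_i(x)|\qquad\text{for all }i.
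\end{equation}
To see this, rescale so that $H$ and all the suprema equal $1$. The product of the $P_i$ is not zero, so by compactness its supremum on $U$ is at least $c'$. Each factor is at most $1$, and (\ref{eq:poly}) follows.

\subsection{Band-limited functions}

Fix two real Schwartz functions. The first, $\chi\ge0$, is defined on $\R^D$, has a compactly supported Fourier transform, and is at least $1$ on the unit ball. The second, $\psi$, is defined on $\R^d$, and its Fourier transform equals $1$ on $\{|t|\le1\}$ and $0$ outside $\{|t|\le2\}$. Both are entire. By the Paley--Wiener theorem, for real $w$, complex $\zeta$ and every $q$,
\begin{equation}\label{eq:PW}
|\chi(w+\zeta)|\le C_q(1+|w|)^{-q}e^{C|\zeta|}.
\end{equation}
The same holds for $\psi$ and for the first derivatives of both functions.

Let $\psi_v(x)=v^{-d}\psi(x/v)$. The moments of $\psi$ of positive order vanish, so
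\begin{equation}\label{eq:jackson}
\|g-g\star\psi_v\|_\infty\le C\|g\|_\beta\,v^\beta .
\end{equation}
If $g$ grows at most polynomially and its Fourier transform is supported in $\{|t|<1/v\}$, then $g=g\star\psi_v$.

\subsection{Hermite expansions}

For a polynomial $P$, let $P^\sharp=\sum_j(-\sigma^2/2)^j\Delta^jP/j!$, where $\Delta$ is the Laplacian. Then $P^\sharp(z+\sigma\xi)=\sum_\mu\sigma^{|\mu|}\partial^\mu P(z)\,\mathrm{He}_\mu(\xi)/\mu!$, where the $\mathrm{He}_\mu$ are the Hermite polynomials. Hence
\begin{equation}\label{eq:hermite}
\E P^\sharp(z+\sigma\xi)=P(z),\qquad
\E P^\sharp(z+\sigma\xi)^2=\sum_\mu\frac{\sigma^{2|\mu|}}{\mu!}\big(\partial^\mu P(z)\big)^2 .
\end{equation}
Let $\phi_\sigma$ be the $N(0,\sigma^2I)$ density, in any dimension. For a compactly supported signed measure $\nu$, the generating function of the Hermite polynomials gives
\begin{equation}\label{eq:chi}
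\int\frac{(\nu\star\phi_\sigma)^2}{\phi_\sigma}=\sum_\mu\frac{1}{\mu!\,\sigma^{2|\mu|}}\Big(\int y^\mu\,d\nu(y)\Big)^2 .
\end{equation}

\section{Properties of layers}\label{sec:prop}

The results of this section are deterministic. We introduce a family of test functions with a bounded number of parameters. We then show that two measures that nearly agree on this family have nearly the same $d$-dimensional layer.

\subsection{Probes}

Fix a small $\eps>0$ and put
\[
h=\eps^{1/\beta},\qquad \rho=\eps^{1/\alpha},\qquad r=\max\{\eps,\min(\sigma,\rho)\},\qquad \kappa=(\eps/r)^{2K-1}.
\]
We will examine curved tubes of length $h$ and width $r$, and $\kappa$ will be the size of the signal in such a tube. Since $\rho^{\gamma+2K-1}=\eps^{2K-1}$ and $1<\alpha\le1+\gamma\le\beta$,
\begin{equation}\label{eq:scales}
\eps\le r\le\rho\le h,\qquad r^{\beta-1}\le r^\gamma\le\kappa,\qquad r\kappa\le\eps,\qquad \Psi(r)\le1+\Psi(\rho).
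\end{equation}
The last inequality holds because either $r\ge\sigma$ or $r=\rho$.

Let $z=(x,y)\in\R^d\times\R^{D-d}$ be orthonormal coordinates with origin at a point of $\BB$, so that $|z|\le2$ on $\BB$. Given a polynomial $p:\R^d\to\R^{D-d}$ with $p(0)=0$, write
\[
\bar x=\frac xh,\qquad \bar y=\frac{y-p(x)}r,\qquad R=1+|\bar x|+|\bar y| .
\]
A \emph{probe} is a function of the form
\begin{equation}\label{eq:probe}
f(z)=Q(z/h)\,\chi(\bar x,\bar y)\,\bar y^{\mu}\,\psi\Big(\frac{x-u}{v}\Big).
\end{equation}
Here the coordinates are arbitrary, $p$ and $Q$ are polynomials whose degrees and coefficients are at most $C_0$, and $|\mu|\le2K-1$, $|u|\le3$ and $r/C_0\le v\le h$. The constant $C_0$ is chosen in Theorem~\ref{thm:stab}. For an entire function $f$ and a real point $z$, let
\[
f^*(z)=\sup_{\zeta\in\mathbb C^D,\ |\zeta|\le8}|f(z+\zeta)|\,e^{-C_1|\zeta|/r},\qquad
\|f\|_W=\Big(\int (f^*)^2\,dW\Big)^{1/2}.
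\]

\begin{lemma}\label{lem:tube}
Let $W$ satisfy {\rm(A1)}.
\begin{enumerate}
\item On $\BB$ we have $|z|\le ChR$. For $k\ge d$, $v\ge r$ and $u\in\R^d$,
\[
\int\Big(1+\frac{|x-u|}v+|\bar y|\Big)^{-D-1}dW_k\le Cv^dr^{k-d}.
\]
The constants depend on $p$ only through bounds on its degree and coefficients.
\item If $C_1$ is large enough in terms of $C_0$, then for every $u\in\R^d$ and every $q$ the function (\ref{eq:probe}) satisfies $f^*\le C_qR^{-q}(1+|x-u|/v)^{-q}$ on $\BB$.
\item For any fixed $N_1$ there is a set $\mathcal F$ of at most $\eps^{-C}$ probes such that every probe $f$ has $(f-f')^*\le\eps^{N_1}$ on $\BB$ for some $f'\in\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The polynomial $p$ is Lipschitz on bounded sets, and $r\le h$. This gives the first claim. It also shows that the part of $\BB$ where $|x-u|\le2^iv$ and $|\bar y|\le2^i$ is covered by $C2^{iD}(v/r)^d$ balls of radius $r$. By (A1), each ball has $W_k$-mass at most $Cr^k$. Now sum over $i\ge0$.

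2. Replacing $z$ by $z+\zeta$ with $|\zeta|\le8$ moves each of $z/h$, $\bar x$, $\bar y$ and $(x-u)/v$ by at most $C|\zeta|/r$. Apply (\ref{eq:PW}). By part 1, the polynomial factors are at most $CR^C(1+|\zeta|/r)^C$.

3. The parameters of a probe range over a bounded set of bounded dimension. By the chain rule and the argument for part 2, the derivative $\dot f$ with respect to any continuous parameter has $\dot f^*\le\eps^{-C}$. So a grid of mesh $\eps^{N_1+C}$ suffices.
\end{proof}

Put $N_1=4K+2d+1$. We say that $W$ and $W'$ are \emph{$\eta$-close} if every probe $f$ satisfies
\begin{equation}\label{eq:close}
|W(f)-W'(f)|\le\eta\,(\|f\|_W+\|f\|_{W'})+6\eps^{N_1}.
\end{equation}

\subsection{Choosing a window}

Near an intersection, the distances between sheets take all possible sizes. The next lemma moves to a nearby window in which they are under control. Let $W$ and $W'$ satisfy (A1), (A2$'$) and (A3). Fix a ball $B$ of radius $\tau$ and the sheets of both measures in $B$. Let $z_0$ be a point of a piece $E_0\subset\Gamma_0$ of $W_d$, within $\tau/2$ of the center of $B$.

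\begin{lemma}\label{lem:window}
Let $\Lambda$ be large, let $H=\Lambda h$, and let $\eps$ be small in terms of $\Lambda$. There are orthonormal coordinates $(x,y)$ whose origin is a point of $E_0$ within $H$ of $z_0$, and a partition of the sheets of $W$ and $W'$ of dimension at most $d$ into \emph{close}, \emph{separated} and \emph{remote} sheets, with the following properties.
\begin{enumerate}
\item Each close or separated sheet $\Gamma$ has dimension $d$ and agrees in $B(0,\tau_0/2)$ with the graph of a function $g_\Gamma$, where $\|g_\Gamma\|_\beta\le C$. The sheet $\Gamma_0$ is close, and the graph of $g_0=g_{\Gamma_0}$ over $\{|x|\le h\}$ lies in $E_0$.
\item A close sheet $\Gamma$ passes within $C_\Lambda\eps$ of $z_0$, and its tangent space at the point nearest to $z_0$ is at distance less than $\vartheta/4$ from $T_{z_0}\Gamma_0$. Also $|g_\Gamma(x)|\le H$ for $|x|\le H$.
\item There are at most $2K-1$ separated sheets. For each of them there are a unit vector $e_\Gamma$ and a number $s_\Gamma\ge c\Lambda\eps$ such that, for all $x$ and all close sheets $\Gamma'$,
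\[
|g_\Gamma-g_0|\le Cs_\Gamma(1+|\bar x|)^\beta,\qquad
|e_\Gamma\cdot(g_{\Gamma'}-g_\Gamma)-s_\Gamma|\le C\Lambda^{-1}s_\Gamma(1+|\bar x|)^\beta .
\]
\item For each remote sheet $\Gamma$ there is an affine function $\ell_\Gamma$ with $\ell_\Gamma(0)=1$ and $|\nabla\ell_\Gamma|\le C/H$, such that $|\ell_\Gamma(z)|\le CH(1+|z|/H)^2$ for $z\in\Gamma$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix.

\subsection{Stability of layers}

\begin{theorem}\label{thm:stab}
There are constants $C_0$, $c$ and $C$ such that the following holds for all small $\eps$. Let $W$, $W'$, $B$ and $z_0$ be as above, and let $W$ and $W'$ be $\eta$-close. Suppose either that {\rm(C1)} and {\rm(C2)} hold and $\eta\le c\kappa h^{d/2}$, or that $\eta\le\eps^C$. Then $W'_d$ has a piece $E'\subset\Gamma'$ in $B$ with
\[
\dist(z_0,E')\le Ch,\qquad \dist(z_0,\Gamma')\le C\eps,\qquad \|T_{z_*}\Gamma'-T_{z_0}\Gamma_0\|<\vartheta/4,
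\]
where $z_*$ is the point of $\Gamma'$ nearest to $z_0$. In particular, if $W,W'\in\cW$, then $\Haus(S,S')\le C\eps$.
\end{theorem}

\begin{proof}
The last claim follows from the first by symmetry. Apply Lemma~\ref{lem:window}, with $\Lambda$ to be fixed below. By part 2 of that lemma, it is enough to show that the piece of some close sheet of $W'$ meets $B(0,2H)$. Suppose not. Then, within $B(0,\tau_0/2)$, the close sheets of $W'$ carry mass only where $|\bar x|\ge\Lambda$. We will construct a function $f$ for which $W(f)-W'(f)$ is both large and small.

\emph{Step 1: the function.} Fix an integer $N_0\ge\beta(K+d)$. If $\alpha<\beta$, then $r/h\le\eps^{1/\alpha-1/\beta}$, and we also take $N_0$ so large that
\[
\omega\equiv(h+r/h)^{2N_0}\le\eps^d
\]
for small $\eps$. Let $p$ be the Taylor polynomial of $g_0$ at $0$. Then $|p-g_0|\le Cr|\bar x|^\beta$. Put
\[
Q(z/h)=\prod_{\Gamma\text{ remote}}\ell_\Gamma(z)^{2N_0},\qquad G(z)=Q(z/h)\,\chi(\bar x,\bar y)\ge0 .
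\]
The degrees and coefficients of $p$ and $Q$ are bounded independently of $\Lambda$.

Let $v_i=2^{-i}h$, and let $I$ be the first index with $v_I\le\Lambda^{-1}(r\kappa)^{1/\beta}$. By (\ref{eq:scales}), $I\ge1$ and $v_I\ge r/(2\Lambda)$. For $0\le i\le I$ define
\[
F_i(z)=\prod_{\Gamma\text{ separated}}\frac{e_\Gamma\cdot\big(y-g_\Gamma\star\psi_{v_i}(x)\big)}{\max(r,s_\Gamma)},\qquad\text{and let}\qquad f=GF_I .
\]
Empty products equal $1$. We have
\begin{equation}\label{eq:split}
y-g_\Gamma\star\psi_{v_i}=r\bar y+(p-g_0)+(g_0-g_\Gamma)+(g_\Gamma-g_\Gamma\star\psi_{v_i}).
\end{equation}
By (\ref{eq:jackson}) and part 3 of Lemma~\ref{lem:window}, each factor of $F_i$ is therefore at most $CR^\beta$ in absolute value. Hence $G$ and $|f|$ are at most $C_qR^{-q}$ on $\BB$, for every $q$, with constants free of $\Lambda$.

\emph{Step 2: $W(f)-W'(f)$ is large.} Let
\[
F_*=\prod_{\Gamma\text{ separated}}\min(1,s_\Gamma/r).
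\]
There are at most $2K-1$ factors and $s_\Gamma\ge c\Lambda\eps$, so $F_*\ge c\min(1,\Lambda\kappa)\ge c\kappa$. We go through the contributions to $W(f)$ and $W'(f)$, using part 1 of Lemma~\ref{lem:tube} with $v=h$ and $u=0$. Items (a)--(c) refer to the ball $B(0,\tau_0/2)$.

(a) \emph{Close sheets.} By part 3 of Lemma~\ref{lem:window} and (\ref{eq:jackson}), on a close sheet
\[
|F_I-F_*|\le C\Lambda^{-1}F_*R^{2K\beta}.
\]
On the part of $\Gamma_0$ over $\{|x|\le ch\}$, we have $\chi\ge1$ and $\ell_\Gamma\ge1/2$ for all remote $\Gamma$, and the density is at least $a$. Since $G\ge0$, the close sheets of $W$ contribute at least $(c-C/\Lambda)F_*h^d$. The close sheets of $W'$ have mass only where $R\ge\Lambda$. So they contribute at most $C\Lambda^{-1}F_*h^d$ in absolute value.

(b) \emph{Separated sheets.} On such a sheet its own factor in $F_I$ is at most $Cv_I^\beta/r\le C\kappa/\Lambda$. The contribution is $O(\Lambda^{-1}F_*h^d)$.

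(c) \emph{Remote sheets.} Part 4 of Lemma~\ref{lem:window} gives $|f|\le C_\Lambda h^{2N_0}$ on these sheets.

(d) \emph{Distant points.} Outside $B(0,\tau_0/2)$ we have $R\ge c/h$, so again $|f|\le Ch^{2N_0}$.

(e) \emph{Higher layers.} These have dimension at least $d+\gamma$, so they contribute $O(h^dr^\gamma)$. By (\ref{eq:scales}), $r^\gamma\le\Lambda^{-1}\min(1,\Lambda\kappa)$ for small $\eps$. The contribution is thus $O(\Lambda^{-1}F_*h^d)$.

Note that $h^{2N_0}\le\eps^{2K+2d}$, while $\kappa h^d\ge\eps^{2K-1+d}$. We now fix $\Lambda$ large and conclude that, for small $\eps$,
\begin{equation}\label{eq:large}
W(f)-W'(f)\ge c\,\kappa h^d .
\end{equation}
From here on, constants may depend on $\Lambda$. We choose $C_0\ge8K\Lambda$ so that it also bounds the degrees and coefficients of $p$ and $Q$.

\emph{Step 3: $f$ is a superposition of probes.} Use (\ref{eq:split}) to expand in powers of $\bar y$:
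\[
F_0=\sum_\mu\bar y^\mu c_{\mu,0}(x),\qquad F_i-F_{i-1}=\sum_\mu\bar y^\mu c_{\mu,i}(x),\quad 1\le i\le I,
\]
where $|\mu|\le2K-1$. In passing from $F_{i-1}$ to $F_i$, each factor changes by a function of $x$ that is at most $Cv_i^\beta/r$. Hence
\[
|c_{\mu,i}(x)|\le C\lambda_i(1+|\bar x|)^{2K\beta},\qquad \lambda_0=1,\quad \lambda_i=v_i^\beta/r\le1\ \ (i\ge1).
\]
The function $c_{\mu,i}$ is built from polynomials and from products of at most $2K-1$ functions with frequencies at most $2/v_i$. So it is reproduced by $\psi_v$ with $v=v_i/(4K)$. That is,
\begin{equation}\label{eq:super}
G\,\bar y^\mu c_{\mu,i}=v^{-d}\int c_{\mu,i}(u)\,f_u\,du,\qquad f_u=G\,\bar y^\mu\,\psi\Big(\frac{x-u}v\Big).
\end{equation}
For $|u|\le3$ the function $f_u$ is a probe.

We next bound its norm. Since $v\le h$, we have $1+|u|/h\le R\,(1+|x-u|/v)$. So Lemma~\ref{lem:tube}, with $\max(v,r)\le C_0v$ in place of $v$ in part 1, shows that the layers of dimension at least $d$ contribute at most $C_q(1+|u|/h)^{-2q}v^d$ to $\|f_u\|_W^2$.

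Every sheet $\Gamma$ of lower dimension is remote. For $z\in\Gamma$,
\[
|\ell_\Gamma(z+\zeta)|\le C(h+r/h)(1+|z|/h)^2(1+|\zeta|/r).
\]
Hence, on such a sheet, the bound in part 2 of Lemma~\ref{lem:tube} holds for $f_u$ with an extra factor $\omega$. The same is true outside $B(0,\tau_0/2)$, where $R\ge c/h$. Therefore
\begin{equation}\label{eq:norm}
\|f_u\|_W+\|f_u\|_{W'}\le C_q(1+|u|/h)^{-q}\,(v^{d/2}+\omega),
\end{equation}
and $\omega$ can be dropped if there are no lower layers. Since $v\ge\eps/C_0$, condition (C2) allows us to drop $\omega$ in either case.

\emph{Step 4: $W(f)-W'(f)$ is small.} Assume (C1) and (C2). Integrate (\ref{eq:super}) against $W-W'$, and use (\ref{eq:close}) and (\ref{eq:norm}) for $|u|\le3$. The term $6\eps^{N_1}$ contributes at most $C\eps^{N_1}v^{-d}h^{-2K\beta}\le C\eps^{2K+d+1}$. For $|u|>3$ we have $|f_u|\le C_q(h/|u|)^q$ on $\BB$, and for large $q$ this range contributes no more. Summing over $\mu$ and over the $O(\log(1/\eps))$ values of $i$ gives
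\begin{equation}\label{eq:small}
|W(f)-W'(f)|\le C\eta\,h^{d/2}\,\Theta+\eps^{2K+d},\qquad \Theta=\sum_{i=0}^I\lambda_i\Big(\frac h{v_i}\Big)^{d/2}.
\end{equation}
Let $s=\eps/r\le1$. Then $\Theta=1+s\sum_{i=1}^I2^{i(d/2-\beta)}$ and $2^I\le Cs^{-(2K-2)/\beta}$. If $d\le2\beta$, then $\Theta\le1+sI\le C$. If $d>2\beta$, then
\[
\Theta\le1+Cs^{(2K-1)-(K-1)d/\beta}\le C
\]
by (C1). So (\ref{eq:small}) contradicts (\ref{eq:large}) when $\eta\le c\kappa h^{d/2}$ and $c$ is small.

Without (C1) and (C2) we still have $\omega\le C$ and $v\ge\eps/C_0$. The first term in (\ref{eq:small}) is then replaced by $\eta\eps^{-C}$, and we get the same contradiction when $\eta$ is at most a high power of $\eps$.
\end{proof}

\begin{remark}
The proof uses (C2) only to make $r/h$ smaller than a positive power of $\eps$. So in part 2 of Theorem~\ref{thm:main}, (C2) can be replaced by $\sigma\le\eps_n^{\delta+1/\beta}$, for any fixed $\delta>0$.
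\end{remark}

\section{Estimating a layer}\label{sec:upper}

We first show how to estimate $W(f)$ from the noisy data when $f$ is a probe.

\begin{lemma}\label{lem:deconv}
For every probe $f$ there is a polynomial $\tilde f$ such that, for every probability measure $W$ on $\BB$ and $X\sim W\star\Phi_\sigma$,
\[
|\E\tilde f(X)-W(f)|\le e^{-1/r},\qquad
\big(\E\tilde f(X)^2\big)^{1/2}\le e^{C\Psi(r)}\big(\|f\|_W+e^{-1/r}\big).
\]
\end{lemma}

\begin{proof}
Use coordinates centered at the center of $\BB$. By Lemma~\ref{lem:tube}, $|f|\le Ce^{8C_1/r}$ on the complex ball of radius $8$. Let $P$ be the Taylor polynomial of $f$ of degree $m=\lceil C/r\rceil$. For large $C$, Cauchy's estimates give $|f-P|\le e^{-1/r}$ on the complex ball of radius $4$. Take $\tilde f=P^\sharp$. The first claim follows from (\ref{eq:hermite}).

Let $z\in\BB$ and $1\le|\mu|\le m$. Apply Cauchy's estimate on the polydisc of radius $c|\mu|r$ about $z$, with $c$ so small that this polydisc lies within distance $3$ of $z$. Since $\mu!\le|\mu|^{|\mu|}$, we get
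\[
|\partial^\mu P(z)|\le(C/r)^{|\mu|}\big(f^*(z)+e^{-1/r}\big).
\]
This also holds for $\mu=0$. By (\ref{eq:hermite}),
\[
\E P^\sharp(z+\sigma\xi)^2\le\big(f^*(z)+e^{-1/r}\big)^2\sum_{j\le m}\frac{\lambda^j}{j!},\qquad \lambda=\frac{C\sigma^2}{r^2}.
\]
For any $t\ge1$ the sum is at most $t^me^{\lambda/t}$. With $t=1+\lambda/m$, this is at most $(1+\lambda/m)^{2m}\le e^{C\Psi(r)}$. Now integrate over $z$.
\end{proof}

Let $\mathcal F$ be the finite set in Lemma~\ref{lem:tube}, and put
\[
\eta=Ce^{C\Psi(r)}\sqrt{\log(1/\eps)/n}
\]
with $C$ large. The estimator is defined in three steps.
\begin{enumerate}
\item Split the sample into $n_0=\lceil8\log(|\mathcal F|/\eps)\rceil$ blocks of nearly equal size. For $f\in\mathcal F$, let $\hat m(f)$ be the median of the block averages of $\tilde f(X_i)$.
\item Call $W'\in\cW$ \emph{feasible} if $|\hat m(f)-W'(f)|<\eta\|f\|_{W'}+\eps^{N_1}$ for all $f\in\mathcal F$.
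\item Choose a feasible $\hat W$, or a fixed element of $\cW$ if there is none. Let $\hat S$ be the support of $\hat W_d$.
\end{enumerate}
The choice can be made measurable. Feasibility is an open condition on the finite vector $(W'(f),\|f\|_{W'})_{f\in\mathcal F}$. So we may take the first feasible member of a countable subset of $\cW$ on which these vectors are dense.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 2 and 3]
Take $\eps=C_2\eps_n$, with $C_2$ large. The loss is at most $2$, so we may assume that $\eps$ is small. Then $n=N(\eps_n)$. Since $\Psi(t/\lambda)\ge\lambda\Psi(t)$ for $\lambda\ge1$, and $1+\sigma/\eps\ge r/\eps$,
\[
n\ge C_2^{d/\beta}\,h^{-d}\kappa^{-2}\log(1/\eps)\exp\{C_2^{1/\alpha}\Psi(\rho)\}.
\]
By (\ref{eq:scales}), it follows that $\eta\le c\kappa h^{d/2}\le1$ and $n\ge n_0$ when $C_2$ is large.

Fix $f\in\mathcal F$. By Chebyshev's inequality, each block average is within $2(2n_0\E\tilde f(X)^2/n)^{1/2}$ of its mean with probability at least $3/4$. By Hoeffding's inequality, the median obeys the same bound with probability at least $1-e^{-n_0/8}$. Note that $e^{-1/r}\le e^{-1/\rho}$ is smaller than any power of $\eps$. So Lemma~\ref{lem:deconv} and the union bound show that the true $W$ is feasible with probability at least $1-\eps$.

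On this event $W$ and $\hat W$ are both feasible. By part 3 of Lemma~\ref{lem:tube}, they are $\eta$-close. Under (C1) and (C2), Theorem~\ref{thm:stab} gives $\Haus(\hat S,S)\le C\eps$. The complementary event adds at most $2\eps$ to the risk. This proves part 2.

For part 3, we use the inequality
\begin{equation}\label{eq:psilow}
\Psi(t)\ge t^{-1}\log(1+\sigma)\ge c\,\sigma/t,\qquad 0<t\le\sigma\le1 .
\end{equation}
Since $\Psi(\eps_n^{1/\alpha})\le\log n$, it gives $\eps_n\ge c(\sigma/\log n)^\alpha$. Also $\Psi(\rho)\le C_2^{-1/\alpha}\log n$, so $\eta\le n^{-1/3}$ when $C_2$ and $n$ are large. If $\sigma\ge n^{-1/A_1}$ and $A_1$ is large, then $n^{-1/3}\le\eps^C$ for large $n$. The second alternative in Theorem~\ref{thm:stab} now applies. For bounded $n$ there is nothing to prove, because $\eps_n$ is then bounded below.
\end{proof}

\section{Hiding one layer in another}\label{sec:lower}

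We now prove part 1 of Theorem~\ref{thm:main}. We deform $K$ parallel sheets without changing their low moments, and we cancel the higher moments by changing the density of a higher layer.

Take $\eps=c_0\eps_n$ with $c_0$ small, and let $h=\eps^{1/\beta}$ and $\rho=\eps^{1/\alpha}$ as before. Since $n\le N(\eps_n)$, for any prescribed $c>0$ we can choose $c_0$ so that
\begin{equation}\label{eq:nsmall}
n\le c\,h^{-d}(1+\sigma/\eps)^{4K-2}\log(1/\eps)\,e^{c\Psi(\rho)} .
\end{equation}

\subsection{The examples}

Fix distinct numbers $\theta_1,\dots,\theta_K\in[-1/2,1/2]$ with sum $0$, and let $\pi_j=1/K$. The map
\[
(\pi,\theta)\mapsto\Big(\sum_j\pi_j\theta_j^i\Big)_{i=0}^{2K-1}
\]
has a nonsingular Jacobian at this point, because Hermite interpolation is unique. So there is a smooth curve $(\pi(t),\theta(t))$ starting at this point, along which the moments of orders $0,\dots,2K-2$ are constant and the last moment has derivative $1$. Some $\theta_j'(0)$ is not zero. Otherwise the nonsingularity of the Vandermonde matrix would force $\pi'(0)=0$ as well. Fix $t_0>0$ so small that $|\theta_j(t)|\le1$ and $\pi_j(t)\ge1/(2K)$ on $[0,t_0]$, and that some $\theta_j(t_0)$ differs from all the $\theta_i(0)$.

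Write points of $\R^D$ as $(x,y,y')\in\R^d\times\R^\gamma\times\R^{D-d-\gamma}$, and let $e$ be the first coordinate vector in the $y$ block. Fix a smooth compact $d$-manifold $M\subset\BB/2$ without boundary that coincides with $\R^d$ near the cube $[-c_1,c_1]^d$. Fix a manifold $M^+$ of dimension $d+\gamma$ in the same way, containing the cube $[-c_1,c_1]^{d+\gamma}$. If $d+\gamma=D$, let $M^+$ be this cube. Define
\[
W^0=\frac1{2K}\sum_{j=1}^K\operatorname{Unif}(M+\eps\theta_je)+\frac12\operatorname{Unif}(M^+).
\]

Place $m_0\asymp h^{-d}$ disjoint cubes of side $h$, called cells, in $[-c_1/2,c_1/2]^d$. On a cell, let $t(x)\in[0,t_0]$ be a fixed smooth bump rescaled to that cell, with value $t_0$ at the center. To \emph{deform} the cell is to add to $W^0$ the signed measure $(2\operatorname{vol}M)^{-1}\,dx\,\nu_x(dy)$, where $x$ ranges over the cell and
\[
\nu_x=\sum_j\pi_j(t(x))\,\delta_{\eps\theta_j(t(x))e}-\sum_j\pi_j(0)\,\delta_{\eps\theta_j(0)e}.
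\]
The new sheets are the graphs of $\eps\theta_j(t(x))e$. Their H\"older norms are bounded because $\eps=h^\beta$, and their densities are bounded above and below. There are only $K$ of them, so (A3) holds. Thus any set of cells can be deformed within $\cW$. If a cell is deformed in one measure and not in another, then the two sets $S$ are at Hausdorff distance at least $c\eps$, as one sees above the center of that cell.

\subsection{The case $\sigma<\eps$}

Here $\Psi(\rho)\le1$, so (\ref{eq:nsmall}) gives $nh^d\le c\log m_0$ with $c$ small. Deform each cell independently with probability $1/2$. Label each observation by the cell above which $Z_i$ was drawn from the $d$-dimensional layer, if there is one. The law of the labels does not depend on the deformations. Each cell has probability $p_0\asymp h^d$, so the expected number of empty cells is $m_0(1-p_0)^n\ge\sqrt{m_0}$. The events that different cells are empty are negatively correlated. By Chebyshev's inequality, there is an empty cell with probability at least $1/2$.

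Condition on the data, the labels, and the states of all cells except the first empty one. The two states of that cell remain equally likely. Hence every estimator has Bayes risk at least $c\eps$.

\subsection{The case $\sigma\ge\eps$}

Let $W^i$ be obtained by deforming only the $i$th cell, and let $P_i=W^i\star\Phi_\sigma$. We will show that, after a possible change in the density on $M^+$,
\begin{equation}\label{eq:target}
\chi^2(P_i,P_0)\le Ch^d(\eps/\sigma)^{4K-2}e^{-c\Psi(\rho)} .
\end{equation}
Together with (\ref{eq:nsmall}), this makes the Kullback--Leibler divergence of $P_i^n$ from $P_0^n$ at most $(\log m_0)/10$ for every $i$. The targets are $c\eps$ apart. Fano's inequality, in the form of Theorem 2.5 of Tsybakov (2009), then gives $\cR_n\ge c\eps$.

Since $\sum\theta_j=0$ and $\eps\le\sigma$, Jensen's inequality gives $K^{-1}\sum_j\phi_\sigma(y-\eps\theta_je)\ge c\,\phi_\sigma(y)$. So the density of $P_0$ at $(x',y,y')$ is at least
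\[
c\,\phi_\sigma(y)\phi_\sigma(y')\int_{\rm cell}\phi_\sigma(x'-x)\,dx .
\]
Suppose that $W^i-W^0=(2\operatorname{vol}M)^{-1}dx\,\bar\nu_x(dy)$ over the cell. The Cauchy--Schwarz inequality in $x$ and (\ref{eq:chi}) give
\begin{equation}\label{eq:fiber}
\chi^2(P_i,P_0)\le Ch^d\sup_x\sum_\mu\frac1{\mu!\,\sigma^{2|\mu|}}\Big(\int y^\mu\,d\bar\nu_x\Big)^2 .
\end{equation}

Let $\rho_1=C_3\rho$ with $C_3$ large, and let
\[
m=\big\lfloor c_2\min(\sigma^2/\rho_1^2,\,1/\rho_1)\big\rfloor,\qquad c_2=\min\{c_1,(e^2\gamma)^{-1}\}.
\]
First suppose that $m<2K$. As $\rho$ is small, we then have $\sigma\le C\rho$ and $\Psi(\rho)\le C$. Take $\bar\nu_x=\nu_x$. Its moments of order $j\le2K-2$ vanish, and the others are at most $2\eps^j$. So (\ref{eq:fiber}) gives (\ref{eq:target}).

Now suppose that $m\ge2K$. Put $l=m\rho_1$, so that $2\eps\le l\le c_1$. Let $U_j$ be the Chebyshev polynomials of the second kind, defined by $U_j(\cos t)\sin t=\sin((j+1)t)$. Define
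\[
k(s,s')=\frac2\pi\sqrt{1-s^2}\sum_{j=0}^mU_j(s)U_j(s'),\qquad s,s'\in[-1,1].
\]
By orthogonality, $\int k(s,s')P(s)\,ds=P(s')$ for polynomials $P$ of degree at most $m$. The trigonometric formula gives $|\partial_{s'}^jk(s,s')|\le C_jm^{j+1}$ for $|s'|\le1/2$. For $y\in[-l,l]^\gamma$, let
\[
b_x(y)=-l^{-\gamma}\int\prod_{j=1}^\gamma k(y_j/l,\tilde y_j/l)\,d\nu_x(\tilde y),\qquad \bar\nu_x=\nu_x+b_x(y)\,dy .
\]
The measure $\nu_x$ lies on a segment of length $2\eps$ and annihilates polynomials of degree $2K-2$. By Taylor's theorem,
\[
|b_x|\le C\Big(\frac ml\Big)^{\gamma}\Big(\frac{m\eps}l\Big)^{2K-1}=C\,\frac{\eps^{2K-1}}{\rho_1^{\gamma+2K-1}}\le\frac C{C_3}.
\]
Also $b_x$ integrates to zero. So for large $C_3$ it can be absorbed in the density on $M^+$. The resulting measure $W^i$ is in $\cW$, and its set $S$ is unchanged.

By construction, all moments of $\bar\nu_x$ of order at most $m$ vanish. Recall that $(\eps/\rho)^{2K-1}=\rho^\gamma$. A moment of order $j>m$ is therefore at most $2\eps^j+Cl^{\gamma+j}\le C(m\rho)^\gamma l^j$. Let $\lambda=e\gamma m\rho_1^2/\sigma^2\le1/e$. The sum in (\ref{eq:fiber}) is at most
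\[
C(m\rho)^{2\gamma}\sum_{j>m}\frac{(\gamma l^2/\sigma^2)^j}{j!}\le C(m\rho)^{2\gamma}\lambda^m
\le C\Big(\frac\eps\sigma\Big)^{4K-2}\Big(\frac\sigma\rho\Big)^{4K-2+4\gamma}\lambda^m .
\]
We claim that $m\log(1/\lambda)\ge c\Psi(\rho)$. If $\sigma^2\le\rho_1$, this holds because $m\ge c\sigma^2/\rho^2$. Otherwise it holds because $m\ge c/\rho$ and $1/\lambda\ge e\sigma^2/\rho_1$. Finally, $\rho\le\sigma$ in the present case, so by (\ref{eq:psilow}) the power of $\sigma/\rho$ is absorbed by the exponential. This proves (\ref{eq:target}) and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Corners and junctions}

Theorem~\ref{thm:stab} allows pieces with corners and edges in any dimension. It locates each piece to within $C\eps$, except that the piece may be prolonged along its sheet by $Ch$. For filaments that end at junctions, we can remove this exception.

Let $d=K=1$. A \emph{network} is a measure that satisfies (A1), (A2$'$), (A3) and the following condition in every ball $B$ of radius $\tau$.

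\medskip
\emph{Assumption} (A4) \emph{junctions.} Each piece is either a whole sheet or one of the two closed halves into which a point cuts a sheet. If some piece ends at a point $o\in B$, then there are at least two pieces, and all the pieces contain $o$.
\medskip

This covers corners and junctions shaped like Y, T or X. The filaments may pass through clusters, walls and clutter.

\begin{theorem}\label{thm:network}
Theorem~\ref{thm:main}, with $d=K=1$, remains true when $\cW$ is replaced by the class of networks.
\end{theorem}

\begin{proof}
The class contains $\cW$, so the lower bound holds. For the upper bound, use the estimator of Section~\ref{sec:upper} with $\hat W$ chosen among networks. It suffices to show that two networks $W$ and $W'$ to which Theorem~\ref{thm:stab} applies have $\dist(z_0,S')\le C\eps$ for every $z_0\in S$.

Work in $B(z_0,\tau)$, and let $z_0$ lie on the piece $E\subset\Gamma$. Let $E'\subset\Gamma'$ and $z_*$ be given by Theorem~\ref{thm:stab}. If $z_*\in E'$, we are done. Otherwise $E'$ ends at a point $o'$ within $Ch$ of $z_0$. Near $z_0$, both $\Gamma$ and $\Gamma'$ are Lipschitz graphs over the tangent line $T_{z_0}\Gamma$. Let $x$ be the coordinate on this line, with $x(z_0)=0$, oriented so that $E'$ is locally given by $x\ge x(o')$. Then $x(o')>x(z_*)\ge-C\eps$.

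Consider the point of $\Gamma$ with $x=-C'h$, where $C'$ is large. If it were in $E$, Theorem~\ref{thm:stab} would give a piece of $W'$ within $Ch$ of it, with direction within $\vartheta/4+O(h)$ of $T_{z_0}\Gamma$. By (A3) this piece would be $E'$, which is too far away. So $E$ ends at a point $o$ with $-C'h<x(o)\le0$.

By (A4), two pieces of $W'$ contain $o'$, and by (A3) their directions differ by at least $\vartheta$. Apply Theorem~\ref{thm:stab} to each of them at $o'$, with the roles of $W$ and $W'$ exchanged. We obtain two distinct sheets $\Gamma_1$ and $\Gamma_2$ of $W$ that pass within $C\eps$ of $o'$. By (A4) both contain $o$. So (\ref{eq:flat}) gives
\[
\dist(o'-o,T_o\Gamma_j)\le C\eps+C|o'-o|^2,\qquad j=1,2 .
\]
The two lines are at distance at least $\vartheta$, and $|o'-o|\le Ch$ is small. It follows that $|o'-o|\le C\eps$. Hence $|x(o')|\le C\eps$, and so $o'\in S'$ is within $C\eps$ of $z_0$.
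\end{proof}

\section{Conclusion}

We found the rate at which one layer of an intersecting structure can be recovered under Gaussian noise. Crossings are free, and so are the corners and junctions of filaments. Tangencies and higher layers are not. Together they set a barrier at $\sigma^{\alpha}$, which further smoothness does not lower.

Some cases remain open. When (C1) or (C2) fails, we do not have matching bounds in the whole range $\sigma<n^{-1/A_1}$. Gaps in the dimensions wider than $\beta-1$ are covered by our upper bounds, with a smaller $\gamma$, but we have not determined the barrier for them. For corners of dimension $d\ge2$ we have only the statement of Theorem~\ref{thm:stab}. Finally, our estimator searches over the whole model and uses $\sigma$ and the other parameters. It would be valuable to attain the same rates with a fast and adaptive method.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
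Let $T=T_{z_0}\Gamma_0$. For now, use coordinates $(x,y)\in T\times T^\perp$ with origin $z_0$. For each sheet $\Gamma$ of $W$ or $W'$ of dimension at most $d$, let $z_\Gamma$ be a point of $\Gamma$ nearest to $z_0$. Call $\Gamma$ \emph{parallel} if it has dimension $d$, $|z_\Gamma|\le H$ and $\|T_{z_\Gamma}\Gamma-T\|<\vartheta/4$. Call all the other sheets remote. By (A3), each of the two measures has at most $K$ parallel sheets. In $B(z_0,\tau_0)$, each of them is the graph of a function $g_\Gamma$ with $\|g_\Gamma\|_\beta\le C$. The sheet $\Gamma_0$ is parallel, and $|g_0(x)|\le C|x|^2$.

\emph{Parallel sheets.} Let $P_\Gamma$ be the Taylor polynomial of $g_\Gamma-g_0$ at $0$, and let $S_\Gamma=\sup_{|x|\le H}|P_\Gamma(x)|$. Apart from $S_{\Gamma_0}=0$, there are at most $2K-1$ of these numbers. So one of the $2K$ intervals $(\Lambda^iH^\beta,\Lambda^{i+1}H^\beta]$, $0\le i<2K$, contains none of them. Write this interval as $(t,\Lambda t]$. Then $\eps\le H^\beta\le t\le C_\Lambda\eps$. Call $\Gamma$ close if $S_\Gamma\le t$, and separated if $S_\Gamma>\Lambda t$. For all $x$,
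\begin{equation}\label{eq:taylor}
|g_\Gamma-g_0-P_\Gamma|\le C|x|^\beta\le Ct(1+|x|/H)^\beta,\qquad |P_\Gamma|\le CS_\Gamma(1+|x|/H)^\beta .
\end{equation}
A close sheet has $|g_\Gamma(0)|\le t$, and $|g_\Gamma(x)|\le CH^2+Ct\le H/2$ for $|x|\le2H$. For a separated sheet, choose a unit vector $e_\Gamma$ with $\sup_{|x|\le H}|e_\Gamma\cdot P_\Gamma|=S_\Gamma$.

\emph{Remote sheets.} We choose a unit vector $n_\Gamma$ normal to $\Gamma$ at $z_\Gamma$. If $|z_\Gamma|>H$, take $n_\Gamma=-z_\Gamma/|z_\Gamma|$. Otherwise $\Gamma$ either has dimension less than $d$ or is tilted by at least $\vartheta/4$. In both cases we can choose $n_\Gamma$ so that its projection on $T$ has length at least $\vartheta/4$. Let $L_\Gamma(z)=n_\Gamma\cdot(z-z_\Gamma)$. Then
\[
\sup_{|x|\le H}|L_\Gamma(x,0)|\ge\vartheta H/4 .
\]
For $z\in\Gamma$ we have $|z-z_\Gamma|\le2|z|$, so (\ref{eq:flat}) gives $|L_\Gamma(z)|\le C|z|^2$.

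\emph{The new origin.} By (A2$'$), the set $E_0\cap B(z_0,H)$ contains the graph of $g_0$ over a ball of radius $aH/2$. Let $U$ be the concentric ball of radius $aH/4$. Apply (\ref{eq:poly}) on $U$ to the polynomials $e_\Gamma\cdot P_\Gamma$ of the separated sheets and the polynomials $L_\Gamma(\cdot,0)$ of the remote sheets. Let $x_1\in U$ be the resulting point, and put $z_1=(x_1,g_0(x_1))$. This is the new origin. Parts 1 and 2 follow from what was shown above, once $\Lambda\ge4/a$.

For a remote sheet, $|L_\Gamma(z_1)|\ge cH-CH^2\ge cH/2$. So $\ell_\Gamma=L_\Gamma/L_\Gamma(z_1)$ satisfies part 4.

For a separated sheet, choose the sign of $e_\Gamma$ so that $s_\Gamma=-e_\Gamma\cdot P_\Gamma(x_1)$ is positive. Then
\[
s_\Gamma\ge cS_\Gamma\ge c\Lambda t\ge c\Lambda\eps .
\]
Write $\bar x=(x-x_1)/h$, and note that $1+|x|/H\le2(1+|\bar x|)$. The first bound in part 3 follows from (\ref{eq:taylor}). Norms on polynomials of bounded degree are equivalent, so
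\[
|P_\Gamma(x)-P_\Gamma(x_1)|\le CS_\Gamma\frac{|x-x_1|}H\Big(1+\frac{|x-x_1|}H\Big)^{\beta-1}\le C\Lambda^{-1}s_\Gamma(1+|\bar x|)^\beta .
\]
If $\Gamma'$ is close, then (\ref{eq:taylor}) also gives
\[
|g_{\Gamma'}-g_\Gamma+P_\Gamma|\le Ct(1+|\bar x|)^\beta\le C\Lambda^{-1}s_\Gamma(1+|\bar x|)^\beta .
\]
The last two displays give the second bound in part 3.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aamari, E. and Berenfeld, C. (2024). A theory of stratification learning. arXiv:2405.20066.

Aamari, E. and Levrard, C. (2019). Nonasymptotic rates for manifold, tangent space and curvature estimation. \emph{Ann. Statist.} \textbf{47} 177--204.

Aanjaneya, M., Chazal, F., Chen, D., Glisse, M., Guibas, L. and Morozov, D. (2012). Metric graph reconstruction from noisy data. \emph{Internat. J. Comput. Geom. Appl.} \textbf{22} 305--325.

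Arias-Castro, E., Lerman, G. and Zhang, T. (2017). Spectral clustering based on local PCA. \emph{J. Mach. Learn. Res.} \textbf{18}.

Batenkov, D., Goldman, G. and Yomdin, Y. (2021). Super-resolution of near-colliding point sources. \emph{Inf. Inference} \textbf{10} 515--572.

Capitao-Miniconi, J., Gassiat, \'E. and Leh\'ericy, L. (2023). Support and distribution inference from noisy data. arXiv:2304.09452.

Chen, H. and Li, C. (2026). Minimax rates and improved spectral convergence for multi-manifold clustering. arXiv:2610.15892.

Delaigle, A., Fan, J. and Carroll, R. J. (2009). A design-adaptive local polynomial estimator for the errors-in-variables problem. \emph{J. Amer. Statist. Assoc.} \textbf{104} 348--359.

Fefferman, C., Ivanov, S., Lassas, M. and Narayanan, H. (2023). Fitting a manifold to data in the presence of large noise. arXiv:2312.10598.

Genovese, C. R., Perone-Pacifico, M., Verdinelli, I. and Wasserman, L. (2012). Manifold estimation and singular deconvolution under Hausdorff loss. \emph{Ann. Statist.} \textbf{40} 941--963.

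Genovese, C. R., Perone-Pacifico, M., Verdinelli, I. and Wasserman, L. (2014). Nonparametric ridge estimation. \emph{Ann. Statist.} \textbf{42} 1511--1545.

Heinrich, P. and Kahn, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Ann. Statist.} \textbf{46} 2844--2870.

Kim, A. K. H. and Zhou, H. H. (2015). Tight minimax rates for manifold estimation under Hausdorff loss. \emph{Electron. J. Stat.} \textbf{9} 1562--1582.

Lecci, F., Rinaldo, A. and Wasserman, L. (2014). Statistical analysis of metric graph reconstruction. \emph{J. Mach. Learn. Res.} \textbf{15} 3425--3446.

Li, R. and Yao, Z. (2026). Curvature-driven manifold fitting under unbounded isotropic noise. arXiv:2601.10133.

Lugosi, G. and Mendelson, S. (2019). Mean estimation and regression under heavy-tailed distributions: A survey. \emph{Found. Comput. Math.} \textbf{19} 1145--1190.

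\emph{Manifold fitting by log-density ridges under Gaussian noise} (2026). Preprint, arXiv:2612.35270.

Martinez, R., Tang, R. and Lin, L. (2026). A deep generative approach to stratified learning. arXiv:2604.10650.

Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. \emph{Comm. Statist. Theory Methods} \textbf{18} 4335--4358.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer, New York.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} \textbf{48} 1981--2007.

Yao, Z. and Xia, Y. (2019). Manifold fitting under unbounded noise. arXiv:1909.10228.
\endgroup

\end{document}
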